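\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fct}[thm]{Fact}

\begin{document}

\title[Ergodically isomorphic zero-dimensional extensions]{Ergodically isomorphic zero-dimensional extensions of countable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every action of a countable group on a compact metric space $X$ is a factor of an action on a zero-dimensional space $Y$ by a map which is a measure-theoretic isomorphism for \emph{every} ergodic measure on $Y$. All invariant measures on $X$ have isomorphic lifts, and a residual set of them lift uniquely. Neither amenability, freeness nor the small boundary property is assumed. The zero-dimensional extensions of Downarowicz and Huczek preserve the entropy of each ergodic measure; ours preserves its isomorphism class.
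\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
How much of the ergodic theory of a topological dynamical system can be kept when passing to a zero-dimensional extension? If the system has the small boundary property, everything can be kept: there is a zero-dimensional extension which is faithful (each invariant measure has one preimage) and is an isomorphism for each invariant measure \cite[Theorem 2.16]{DK}, \cite[Theorem 5.5]{KS}. This property fails for many systems, including all those of positive mean dimension \cite{LW}. Without it, the available results concern entropy. Downarowicz and Huczek \cite{DH} constructed faithful zero-dimensional extensions of zero conditional entropy (principal extensions) for single transformations, and Huczek \cite{H} did the same for free actions of amenable groups.

We prove that zero conditional entropy can be replaced by isomorphism, for all ergodic measures at once and for arbitrary actions of arbitrary countable groups (Theorem \ref{thm:main}). In particular, the collection of isomorphism classes of ergodic measures of any topological system is also that of a zero-dimensional one. Our extension is faithful only over a residual set of measures, so it does not contain the results of \cite{DH,H}. Some loss of faithfulness is unavoidable, even for free actions (Fact \ref{fct:faithful}). It is asked in \cite{DK,DJLQ} whether an aperiodic system has a zero-dimensional model, not necessarily an extension, with the same simplex of invariant measures and the same isomorphism classes. We settle the part of this question which concerns the isomorphism classes, but not the part which concerns the simplex.

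The proof uses no tilings or markers. We round a continuous function to a two-valued one by regarding it as the external field of a ferromagnet on the group and taking ground states. The rounding is not unique, but any two roundings are almost surely comparable, and under an ergodic measure this makes them equal. The ordering of minimizers and their calibration by flows are familiar from Aubry--Mather theory and from the study of interfaces, see e.g.\ \cite{CL,CGN}. Uniqueness for a generic field is a convexity argument of the kind used in \cite{M}. To treat non-amenable groups we build calibrations which are defined by closed conditions and yet carry no information of their own. The proof of the main theorem relies only on standard measure theory and functional analysis.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Actions and extensions}
Throughout, $G$ is a countable group with neutral element $e$. A \emph{system} is a nonempty compact metrizable space $X$ on which $G$ acts by homeomorphisms. We write $\CM_G(X)$ for the set of its invariant Borel probability measures, with the weak-star topology. This set may be empty if $G$ is not amenable. An \emph{extension} is a continuous equivariant surjection $\pi:Y\to X$. The induced map on measures is also denoted by $\pi$, and functions on $X$ are regarded as functions on $Y$ without change of notation.

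Let $\pi:Y\to X$ be continuous and equivariant, and let $\nu\in\CM_G(Y)$. We call $\pi$ a \emph{$\nu$-isomorphism} if every Borel subset of $Y$ agrees modulo $\nu$ with the preimage of a Borel subset of $X$. Equivalently, $\pi$ is an isomorphism between the measure-preserving actions on $(Y,\nu)$ and $(X,\pi\nu)$. If $\nu,\nu'\in\CM_G(Y)$ have the same image $\mu$, with disintegrations $(\nu_x)$ and $(\nu'_x)$, then their relatively independent joining
\[\nu\times_X\nu'=\int\nu_x\times\nu'_x\,d\mu(x)\]
is an invariant measure on $Y\times Y$. It is carried by the diagonal if and only if $\nu=\nu'$ and $\pi$ is a $\nu$-isomorphism.

\begin{defn}
An extension $\pi:Y\to X$ is \emph{ergodically isomorphic} if
\begin{enumerate}
\item[(E1)] $\pi$ is a $\nu$-isomorphism for every ergodic $\nu\in\CM_G(Y)$;
\item[(E2)] every $\mu\in\CM_G(X)$ has a preimage $\nu\in\CM_G(Y)$ such that $\pi$ is a $\nu$-isomorphism.
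\end{enumerate}
\end{defn}

In this situation $X$ and $Y$ have the same ergodic measures up to isomorphism. If $G$ is amenable, then (E1) and the ergodic decomposition of conditional entropy show that the extension is principal.

\begin{lem}\label{lem:limits}
Let $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ be ergodically isomorphic extensions and let $Y$ be their inverse limit. Then every $X_n\to X_0$, as well as $Y\to X_0$, is ergodically isomorphic. A measure on $X_0$ with only one preimage on each $X_n$ has only one preimage on $Y$.
\end{lem}
\begin{proof}
Images of ergodic measures are ergodic and isomorphisms can be composed, so each $X_n\to X_0$ is ergodically isomorphic. An invariant measure $\nu$ on $Y$ is the same thing as a compatible sequence of invariant measures $\nu_n$ on $X_n$. This gives the last assertion. The Borel sets lifted from the spaces $X_n$ generate the Borel sets of $Y$. Hence $Y\to X_0$ is a $\nu$-isomorphism as soon as each $X_n\to X_0$ is a $\nu_n$-isomorphism. This proves (E1), and (E2) follows by choosing the $\nu_n$ successively.
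\end{proof}

\subsection{Symbolic and array systems}
For a compact set $\Lambda$, the group acts on $\Lambda^G$ by $(gy)(h)=y(hg)$. A \emph{symbolic system} is a subsystem of $\Lambda^G$ with $\Lambda$ finite. By an \emph{array system} we mean a subsystem of $(\set{0,1}^G)^{\N}$; the coordinates $y_k\in\set{0,1}^G$ of a point are its \emph{rows}.

Two elements $y,y'\in\set{0,1}^G$ are \emph{comparable} if $y\le y'$ or $y\ge y'$, where the order is coordinatewise. All our isomorphisms will come from the next observation.

\begin{lem}\label{lem:order}
Let $\lambda$ be an ergodic measure on $X\times\set{0,1}^G$. Suppose that $y$ and $y'$ are comparable for $\lambda\times_X\lambda$-almost every pair $((x,y),(x,y'))$. Then the projection to $X$ is a $\lambda$-isomorphism.
\end{lem}
\begin{proof}
Let $\kappa$ be the restriction of $\lambda\times_X\lambda$ to the invariant set $\set{y\ge y'}$. Its two marginals are invariant, are dominated by $\lambda$, and have the same total mass. By ergodicity they are the same multiple of $\lambda$. Thus $\int(y(g)-y'(g))\,d\kappa=0$ for all $g$, and so $y=y'$ holds $\kappa$-almost everywhere. The same applies to the set $\set{y\le y'}$. Therefore $\lambda\times_X\lambda$ is carried by the diagonal.
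\end{proof}

\subsection{Flows and perimeters}
Fix once and for all a function $J:G\to(0,1]$ with
\[J(s)=J(s^{-1}),\qquad\sum_{s\in G}J(s)=1.\]
It will matter that $J$ is positive on the whole group.

Let $G$ act on a $\sigma$-finite measure space $(\Omega,m)$, preserving the measure. We need two cases: an invariant probability measure on a system, and the counting measure on $\Omega=G$ with the action by left multiplication. All sets and functions below are measurable. For a function $v$ on $\Omega$ and $s\in G$ we put $v^s(\omega)=v(s\omega)$.

A family of functions $K=(K_s)_{s\in G}$ on $\Omega$ is a \emph{conductance}, and a family $z=(z_s)_{s\in G}$ is a \emph{flow}, if, respectively,
\[0\le K_s\le J(s),\quad K_s=(K_{s^{-1}})^s;\qquad\qquad\abs{z_s}\le1,\quad z_s=-(z_{s^{-1}})^s.\]
One should think of $K_s(\omega)$ and $z_s(\omega)$ as attached to an edge from $\omega$ to $s\omega$. The constants $J(s)$ form a conductance. For an integrable $v$ and a set $B$ of finite measure let
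\[V_K(v)=\frac12\sum_s\int K_s\abs{v-v^s}\,dm,\qquad P_K(B)=V_K(\one_B),\qquad\dv z=\sum_sK_sz_s,\]
and let $\partial_sB=\set{\omega\in B:s\omega\notin B}$. Note that $\abs{\dv z}\le1$. The substitution $(s,\omega)\mapsto(s^{-1},s\omega)$ preserves $K$ and changes the sign of $z$. It yields
\begin{gather}
\int v\,\dv z\,dm=\frac12\sum_s\int K_s\,(v-v^s)\,z_s\,dm,\label{eq:parts}\\
\int_B\dv z\,dm=\sum_s\int_{\partial_sB}K_sz_s\,dm,\qquad P_K(B)=\sum_s\int_{\partial_sB}K_s\,dm.\label{eq:flux}
\end{gather}
If $v\ge0$ is integrable and $f$ is bounded, Fubini's theorem gives the coarea formulas
\begin{equation}\label{eq:coarea}
V_K(v)=\int_0^\infty P_K(\set{v>t})\,dt,\qquad\int fv\,dm=\int_0^\infty\int_{\set{v>t}}f\,dm\,dt.
\end{equation}

\section{Ergodically isomorphic extensions of countable group actions}\label{sec:main}

Our main result is the following.

\begin{thm}\label{thm:main}
Let a countable group $G$ act by homeomorphisms on a compact metric space $X$. Then $X$ has an ergodically isomorphic extension $\pi:Y\to X$ with $Y$ compact, metrizable and zero-dimensional. Moreover, the measures with exactly one preimage form a dense $G_\delta$ subset of $\CM_G(X)$, which can be made to contain any countable set given in advance.
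\end{thm}

Measure-theoretic results about zero-dimensional systems can now be transferred to arbitrary ones. We record three consequences.

\begin{thm}\label{thm:consequences}
Let $G$ be infinite and amenable and let $X$ be a system.
\begin{enumerate}
\item If $X$ is minimal, then it has a minimal zero-dimensional extension satisfying \textup{(E1)}.
\item If the action on $X$ is free, then some minimal zero-dimensional system has the same ergodic measures as $X$, up to isomorphism.
\item Let $G=\Z$ and let $X$ be aperiodic. Then $X$ has an ergodically isomorphic symbolic extension if and only if it is asymptotically $h$-expansive.
\end{enumerate}
\end{thm}

For the integers, the comparability behind (E1) can be achieved at every point.

\begin{thm}\label{thm:integers}
Every homeomorphism of a compact metric space is a factor of an array system such that, for each $k$, any two arrays in the same fiber have comparable $k$th rows. This extension satisfies \textup{(E1)}, and the $k$th rows of the arrays in one fiber show at most $\abs{F}+1$ different blocks over any finite set $F\subset\Z$.
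\end{thm}

The next two subsections prepare the proof of Theorem \ref{thm:main}. The first describes a class of invariant measures on $X\times\set{0,1}^G$ with the properties we want. The second produces a compact system whose invariant measures are isomorphic copies of the measures in this class.

\subsection{Ground states}

For a bounded function $f$ on $(\Omega,m)$, define the \emph{energy} of an integrable function $v:\Omega\to[0,1]$ by
\[\CE_f(v)=V_J(v)-\int fv\,dm.\]

\begin{lem}\label{lem:minimizers}
Let $F\subset\Omega$ have finite measure and consider the energy on the set of functions $0\le v\le\one_F$.
\begin{enumerate}
\item The minimum of $\CE_f$ is attained at an indicator function.
\item For all but countably many real $\theta$, the minimizer of $\CE_{f+\theta}$ is unique modulo $m$.
\end{enumerate}
\end{lem}
\begin{proof}
The functions in question form a weakly compact convex subset of $L^2(F)$. On it $\CE_f$ is convex and norm continuous, hence weakly lower semicontinuous, so it has a minimizer $v$. By \eqref{eq:coarea} we have $\CE_f(v)=\int_0^1\CE_f(\one_{\set{v>t}})\,dt$. Thus $\one_{\set{v>t}}$ is a minimizer for almost every $t\in(0,1)$.

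The function $\phi(\theta)=\min\CE_{f+\theta}$ is finite and concave, so it is differentiable outside a countable set. Let $\theta$ be a point of differentiability. Any minimizer $v$ of $\CE_{f+\theta}$ satisfies $\phi(\theta')\le\phi(\theta)-(\theta'-\theta)\int v\,dm$ for all $\theta'$, whence $\int v\,dm=-\phi'(\theta)$. The inequality
\[\abs{a\vee b-a'\vee b'}+\abs{a\wedge b-a'\wedge b'}\le\abs{a-a'}+\abs{b-b'}\]
for real numbers shows that if $v$ and $v'$ are minimizers, then so are their maximum $v\vee v'$ and their minimum $v\wedge v'$. These two functions have equal integrals, so $v=v'$.
\end{proof}

Until the end of Subsection \ref{sub:flows} we fix a system $X$ and a continuous real function $f$ on it. Let $W=X\times\set{0,1}^G$, and define on $W$ the continuous functions
\[\eta(x,y)=y(e),\qquad K_s=J(s)\bigl(1-\abs{\eta-\eta^s}\bigr),\]
\[\rho=\sum_sJ(s)\abs{\eta-\eta^s}-f\cdot(2\eta-1).\]
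The family $K$ is a conductance, and from now on $\dv$ always refers to it. Given an equivariant map $\Omega\to W$, we regard $f$, $\eta$, $K$ and $\rho$ as defined on $\Omega$.

\begin{defn}
Let $\Omega\to W$ be equivariant. A set $F\subset\Omega$ of finite measure is \emph{stable} if
\begin{equation}\label{eq:stable}
\int_B\rho\,dm\le P_K(B)\qquad\text{for all }B\subset F.
\end{equation}
A measure $\lambda\in\CM_G(W)$ is \emph{stable} if the whole space is stable in $(W,\lambda)$. A point $\omega\in W$ is \emph{stable} if all finite subsets of $\Omega=G$ are stable with respect to the map $g\mapsto g\omega$.
\end{defn}

\begin{lem}\label{lem:flip}
Suppose that $\eta$ is integrable on $\Omega$. A set $F$ of finite measure is stable if and only if $\CE_f(\eta)\le\CE_f(\eta')$ for every indicator function $\eta'$ which equals $\eta$ outside $F$.
\end{lem}
\begin{proof}
Such functions have the form $\eta'=\abs{\eta-\one_B}$ with $B\subset F$. Where $\eta=\eta^s$ we have $\abs{\eta'-(\eta')^s}=\abs{\one_B-\one_B^s}$, and where $\eta\ne\eta^s$ we have
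\[\abs{\eta'-(\eta')^s}=1-\abs{\one_B-\one_B^s}\ge1-\one_B-\one_B^s.\]
If $\eta$ is constant on $B$, the last inequality is an equality. Since $\eta'-\eta=-(2\eta-1)\one_B$, summation and integration give
\[\CE_f(\eta')-\CE_f(\eta)\ge P_K(B)-\int_B\rho\,dm,\]
again with equality if $\eta$ is constant on $B$. So stability implies minimality, and minimality implies the inequality in \eqref{eq:stable} for the two sets $B\cap\set{\eta=0}$ and $B\cap\set{\eta=1}$. Their perimeters add up to $P_K(B)$, because $K_s$ vanishes where $\eta\neq\eta^s$. Hence the inequality holds for $B$.
\end{proof}

\begin{lem}\label{lem:stable}
The projection $W\to X$ has the following properties.
\begin{enumerate}
\item Every $x\in X$ is the image of a stable point.
\item Every $\mu\in\CM_G(X)$ is the image of a stable measure $\lambda$ for which the projection is a $\lambda$-isomorphism.
\item If $\CE_f$ has a unique minimizer on $(X,\mu)$, then $\mu$ has only one stable preimage.
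\item If $\lambda$ is stable and ergodic, then the projection is a $\lambda$-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_k$ be finite sets increasing to $G$. Apply Lemma \ref{lem:minimizers} to $\Omega=G$, the set $F_k$ and the function $g\mapsto f(gx)$, obtaining a minimizer $y_k\in\set{0,1}^G$. By Lemma \ref{lem:flip}, $F_k$ is stable with respect to $g\mapsto g(x,y_k)$. For a fixed finite $B$, the inequality in \eqref{eq:stable} is a closed condition on the point of $W$. So any limit point of $(x,y_k)$ is stable, which proves (1).

Now let $\lambda\in\CM_G(W)$ have image $\mu$. Conditional expectation with respect to $X$ commutes with the action. Thus, for $v:W\to[0,1]$ and $u=E(v|X)$,
\begin{equation}\label{eq:jensen}
\abs{u-u^s}=\abs{E(v-v^s|X)}\le E\bigl(\abs{v-v^s}\,\big|X\bigr)\qquad(s\in G).
\end{equation}
It follows that $\CE_f(u)\le\CE_f(v)$, so the energy has the same minimum on $(X,\mu)$ and on $(W,\lambda)$. By Lemmas \ref{lem:minimizers} and \ref{lem:flip}, $\lambda$ is stable exactly when $\eta$ attains this minimum.

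For (2), take a minimizer $\one_B$ on $(X,\mu)$ and let $\lambda$ be the image of $\mu$ under the equivariant map $x\mapsto(x,(\one_B(gx))_{g\in G})$. If the minimizer is unique, then any stable preimage of $\mu$ satisfies $E(\eta|X)=\one_B$. This forces $\eta=\one_B$ almost everywhere, so the preimage equals $\lambda$. This is (3).

For (4), take $v=\eta$ in \eqref{eq:jensen}. Since $\eta$ is a minimizer and all $J(s)$ are positive, equality holds almost everywhere, for every $s$. This means that for $\mu$-almost every $x$ at least one of the events $\set{y(e)>y(s)}$ and $\set{y(e)<y(s)}$ has $\lambda_x$-measure zero. Therefore the set
\[\set{y(e)>y(s),\ y'(e)<y'(s)}\]
is null for $\lambda\times_X\lambda$. By invariance, so is $\set{y(g)>y(h),\ y'(g)<y'(h)}$ for all $g,h\in G$. Every incomparable pair lies in one of these countably many sets, and Lemma \ref{lem:order} applies.
\end{proof}

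\subsection{Calibrating flows}\label{sub:flows}

The stable points form an extension of $X$. In the absence of F{\o}lner sets, however, there is no reason for an invariant measure on it to be stable. We enforce stability by adding flows as further coordinates. They will obey a local law which determines them almost everywhere.

Let $Z$ be the compact set of antisymmetric functions $\zeta:G\times G\to[-1,1]$, with the action $(k\zeta)(g,h)=\zeta(gk,hk)$. The functions $\zeta\mapsto\zeta(e,s)$ form a flow on $Z$, and together with their translates they separate its points. The system $\widetilde W=W\times Z^{\N}$ thus carries a sequence of continuous flows $z_n=(z_{n,s})_{s\in G}$, $n\ge1$. Define continuous functions on $\widetilde W$ by
\[q_n=\frac1n-\rho+\dv z_n.\]
Let $W'\subset\widetilde W$ be the set of points along whose entire orbit
\begin{equation}\label{eq:law}
q_n\ge0,\qquad(q_n^s+q_n)\,z_{n,s}=q_n^s-q_n\qquad(n\ge1,\ s\in G).
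\end{equation}
This set is closed and invariant. Let $p:W'\to W$ be the projection.

Any strictly positive function $q$ determines a flow $z[q]$ by
\[z[q]_s=\frac{q^s-q}{q^s+q}.\]
Where $q_n$ is positive along the orbit, \eqref{eq:law} says that $z_n=z[q_n]$. We first solve this equation approximately.

\begin{lem}\label{lem:approx}
Let $\Omega\to W$ be equivariant and let $F\subset\Omega$ be stable. For any $a\in(0,1]$ and $\eps>0$ there is a function $q:\Omega\to(0,\infty)$ with
\[\int_F\bigl|q-(a-\rho+\dv z[q])\bigr|\,dm\le\eps.\]
\end{lem}
\begin{proof}
We look for $q$ in the form $\exp(-w)$, so that $z[q]_s=\tanh\frac{w-w^s}{2}$. Let $\delta>0$ and put
\[R=\max_W\abs{\rho},\qquad L=\ln(R+1),\qquad M=\frac{R+1}{\delta},\qquad\tau=\frac1{R+2+\delta}.\]
For $w:\Omega\to[-L,M]$ define
\[N(w)=\exp(-w)-\delta w-a+\rho-\sum_sK_s\tanh\frac{w-w^s}{2},\qquad\Phi(w)=w+\tau\one_FN(w).\]
The expression $N(w)$ is nondecreasing in each $w^s$, and its derivative with respect to the value of $w$ itself is at least $-(R+1+\delta+\frac12)$. Hence $\Phi$ preserves the pointwise order. For the constant functions we have $N(-L)\ge0$ and $N(M)\le0$. The iterates $\Phi^j(-L)$ therefore increase and remain below $M$. Their pointwise limit $w$ satisfies
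\[N(w)=0\ \text{ on }F,\qquad w=-L\le0\ \text{ outside }F.\]

We now bound $w$ in $L^1(F)$ independently of $\delta$. The function $v=w\vee0$ is bounded and vanishes outside $F$. Multiply $N(w)$ by $v$ and integrate. Since $v\exp(-w)\le\one_F$ and $vw\ge0$, we get
\begin{equation}\label{eq:test}
a\int v\,dm\le m(F)+\int\rho v\,dm-\int v\,\dv z[q]\,dm.
\end{equation}
Stability and \eqref{eq:coarea} give $\int\rho v\,dm\le V_K(v)$. To estimate the last integral in \eqref{eq:test}, put $t=\abs{v-v^s}$. Where $t>0$, the difference $w-w^s$ has the sign of $v-v^s$ and absolute value at least $t$, so
\[(v-v^s)\tanh\frac{w-w^s}{2}\ge t\tanh\frac t2=t-\frac{2t}{\exp(t)+1}\ge t-1.\]
The set where $t>0$ lies in $F\cup s^{-1}F$. By \eqref{eq:parts} it follows that
\[\int v\,\dv z[q]\,dm\ge V_K(v)-m(F),\]
and \eqref{eq:test} becomes $a\int v\,dm\le2m(F)$. Finally, $N(w)=0$ on $F$ implies
\[\int_F\bigl|q-(a-\rho+\dv z[q])\bigr|\,dm=\delta\int_F\abs{w}\,dm\le\delta\Bigl(L+\frac2a\Bigr)m(F),\]
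which is at most $\eps$ for small $\delta$.
\end{proof}

\begin{lem}\label{lem:existence}
Every stable point lies in $p(W')$, and every stable measure is the image of an invariant measure on $W'$.
\end{lem}
\begin{proof}
Let $\Omega\to W$ be equivariant, $F$ stable and $\eps>0$. For each $n$ let $\tilde q_n$ be given by Lemma \ref{lem:approx} with $a=1/n$. The formula
\[\zeta_n(g,h)=\frac{\tilde q_n(h\omega)-\tilde q_n(g\omega)}{\tilde q_n(h\omega)+\tilde q_n(g\omega)}\]
lifts our map to an equivariant map $\Psi:\Omega\to\widetilde W$, under which $z_n$ pulls back to $z[\tilde q_n]$. On $\Omega$ put $r_n=\abs{\tilde q_n-q_n}$. Then $\int_Fr_n\,dm\le\eps$, and
\begin{equation}\label{eq:defect}
q_n\ge-r_n,\qquad\bigl|(q_n^s+q_n)z_{n,s}-(q_n^s-q_n)\bigr|\le2(r_n+r_n^s).
\end{equation}

For a stable point, apply this with $\Omega=G$, with finite sets $F=F_k$ increasing to $G$, and with $\eps=1/k$. Call the resulting lifts $\Psi_k$. For every $n$, the function $r_n$ tends to zero pointwise on $G$ as $k\to\infty$. By \eqref{eq:defect}, any limit point of $\Psi_k(e)$ belongs to $W'$, and it lies over the given point.

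For a stable measure $\lambda$, take $\Omega=F=W$, $m=\lambda$ and $\eps=1/k$. Any limit point $\nu$ of the measures $\Psi_k\lambda$ is invariant and has image $\lambda$. By \eqref{eq:defect}, the nonnegative continuous functions $(-q_n)\vee0$ and $\abs{(q_n^s+q_n)z_{n,s}-(q_n^s-q_n)}$ have $\nu$-integral zero. So \eqref{eq:law} holds $\nu$-almost everywhere, and by invariance $\nu(W')=1$.
\end{proof}

\begin{lem}\label{lem:uniqueness}
Let $\nu\in\CM_G(W')$. Then $p\nu$ is stable, $p$ is a $\nu$-isomorphism, and $\nu$ is the only preimage of $p\nu$ in $\CM_G(W')$.
\end{lem}
\begin{proof}
By the definition of $q_n$ and by \eqref{eq:flux}, every Borel set $B\subset W'$ satisfies
\begin{equation}\label{eq:balance}
\int_B\rho\,d\nu=\frac{\nu(B)}n-\int_Bq_n\,d\nu+\sum_s\int_{\partial_sB}K_sz_{n,s}\,d\nu.
\end{equation}
The right-hand side is at most $1/n+P_K(B)$. Letting $n\to\infty$ we obtain
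\begin{equation}\label{eq:upstairs}
\int_B\rho\,d\nu\le P_K(B).
\end{equation}
Applied to preimages of subsets of $W$, this shows that $p\nu$ is stable.

Fix $n$ and take $B=\set{q_n=0}$. On $\partial_sB$ we have $q_n=0<q_n^s$, so $z_{n,s}=1$ by \eqref{eq:law}. Now \eqref{eq:balance} reads $\int_B\rho\,d\nu=\nu(B)/n+P_K(B)$, and \eqref{eq:upstairs} gives $\nu(B)=0$. Thus $q_n>0$ and $z_n=z[q_n]$ almost everywhere.

Let $\nu'\in\CM_G(W')$ have the same image as $\nu$, and let $m=\nu\times_W\nu'$. We use primes for functions of the second coordinate. The two coordinates share $K$ and $\rho$, hence $q_n-q_n'=\dv z_n-\dv z_n'$. Take $B=\set{q_n>q_n'}$. Almost everywhere on $\partial_sB$ we have
\[\frac{q_n^s}{q_n}<\frac{(q_n')^s}{q_n'},\]
and so $z_{n,s}<z'_{n,s}$, because $t\mapsto(t-1)/(t+1)$ is increasing for $t>0$. By \eqref{eq:flux},
\[\int_B(q_n-q_n')\,dm=\sum_s\int_{\partial_sB}K_s\,(z_{n,s}-z'_{n,s})\,dm\le0.\]
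Therefore $m(B)=0$. By symmetry $q_n=q_n'$, and hence $z_n=z_n'$, almost everywhere and for all $n$. Being invariant, $m$ is carried by the diagonal. This proves the remaining two assertions.
\end{proof}

\subsection{Constructing the extension}

The preceding lemmas allow us to separate one pair of closed sets.

\begin{lem}\label{lem:step}
Let $A_0,A_1$ be disjoint closed subsets of a system $X$, and let $D\subset\CM_G(X)$ be countable. There is an ergodically isomorphic extension $X'\to X$ in which the preimages of $A_0$ and $A_1$ are separated by a clopen set and every measure in $D$ has exactly one preimage.
\end{lem}
\begin{proof}
Choose a continuous function $f_0$ equal to $-3$ on $A_0$ and to $3$ on $A_1$. By Lemma \ref{lem:minimizers} there is $\theta\in(-1,1)$ such that, for $f=f_0+\theta$, the energy $\CE_f$ has a unique minimizer on $(X,\mu)$ for every $\mu\in D$. Let $X'$ be the set $W'$ built from this $f$, with the map $W'\to W\to X$.

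This map is onto by Lemmas \ref{lem:stable}(1) and \ref{lem:existence}. By Lemmas \ref{lem:existence} and \ref{lem:uniqueness}, $p$ maps $\CM_G(W')$ bijectively onto the set of stable measures, and it is an isomorphism for every invariant measure. Hence parts (4), (2) and (3) of Lemma \ref{lem:stable} give, in this order, (E1), (E2) and uniqueness over $D$.

On $W'$ we have $q_1\ge0$, so $\rho\le2$. On the other hand $\rho\ge-f\cdot(2\eta-1)$. The latter number exceeds $2$ if $x\in A_1$ and $\eta=0$, and also if $x\in A_0$ and $\eta=1$. So the clopen set $\set{\eta=1}$ contains the preimage of $A_1$ and is disjoint from the preimage of $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D\subset\CM_G(X)$ be a countable dense set containing the prescribed measures. We construct extensions $X=X_0\leftarrow X_1\leftarrow\cdots$. Each step adds real-valued coordinates, which have to be dealt with later. So, as soon as $X_k$ is defined, we choose a sequence of pairs $(A_0^{k,j},A_1^{k,j})_{j\ge0}$ of disjoint closed subsets of $X_k$, such that for any $x\ne x'$ in $X_k$ there is $j$ with $x\in A_0^{k,j}$ and $x'\in A_1^{k,j}$.

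Fix in advance an enumeration $(k_n,j_n)_{n\ge0}$ of all pairs of nonnegative integers, with $k_n\le n$. Suppose that $X_n$ has been constructed and that each measure in $D$ has one preimage on it. Obtain $X_{n+1}$ by applying Lemma \ref{lem:step} to $X_n$, to the preimages of $A_0^{k_n,j_n}$ and $A_1^{k_n,j_n}$, and to the set of preimages of the measures in $D$.

Let $Y$ be the inverse limit. It is compact and metrizable. Two distinct points of $Y$ have distinct images in some $X_k$, so their images in some later $X_n$ are separated by a clopen set. Thus $Y$ is zero-dimensional. By Lemma \ref{lem:limits}, the map $\pi:Y\to X$ is ergodically isomorphic and every measure in $D$ has one preimage.

Fix a metric on the compact set $\CM_G(Y)$. For each $j\ge1$, the set of $\mu$ whose fiber $\pi^{-1}(\mu)$ has diameter at least $1/j$ is closed. The measures with exactly one preimage therefore form a $G_\delta$ set, which is dense because it contains $D$.
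\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:consequences}]
Let $Y$ be the extension from Theorem \ref{thm:main}. If $X$ is minimal, then any minimal subset of $Y$ maps onto $X$ and inherits (E1). This proves (1).

If the action on $X$ is free, then so is the action on $Y$. By \cite[Theorem 1.2]{FH}, for every free action of an amenable group on a zero-dimensional compact metrizable space there are a minimal zero-dimensional system and an affine homeomorphism between the two simplices of invariant measures, under which corresponding measures are isomorphic. Applying this to $Y$ gives (2).

For (3) we use two known results. First, if one system is a principal extension of another, then either both or neither are asymptotically $h$-expansive \cite{Le}. Second, an aperiodic, zero-dimensional, asymptotically $h$-expansive homeomorphism has a symbolic extension which is faithful and is an isomorphism for every invariant measure (\cite{B}, see also \cite[Section 3]{BD}). If $X$ is aperiodic and asymptotically $h$-expansive, then so is its principal extension $Y$, and the second result provides the required symbolic extension. The converse follows from the first result, since symbolic systems are expansive.
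\end{proof}

In the next proof the ferromagnet is replaced by a threshold rule with exponentially decaying memory. It resembles the neuron model of \cite{NS}, with the opposite sign of the feedback.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
Let $T$ be a homeomorphism of $X$. Choose pairs $(A_0^k,A_1^k)_{k\ge1}$ of disjoint closed sets which separate the points of $X$ as in the proof of Theorem \ref{thm:main}. Choose continuous functions $f_k$ equal to $-1$ on $A_0^k$ and to $1$ on $A_1^k$. For $y\in\set{0,1}^{\Z}$ put
\[S_n(y)=\sum_{j\ge1}3^{-j}y(n-j)\in[0,\tfrac12].\]
Let $Y$ be the set of points $(x,(y_k)_k)\in X\times(\set{0,1}^{\Z})^{\N}$ such that
\begin{equation}\label{eq:threshold}
\bigl(2y_k(n)-1\bigr)\bigl(f_k(T^nx)+S_n(y_k)\bigr)\ge0\qquad(k\ge1,\ n\in\Z).
\end{equation}
This set is closed and invariant. To see that it projects onto $X$, fix $x$, put $y_k(n)=0$ for $n<-N$, choose the remaining symbols recursively so that \eqref{eq:threshold} holds for $n\ge-N$, and pass to a limit point as $N\to\infty$. If $x\in A_i^k$, then $y_k(0)=i$. So the array determines $x$, and $Y$ is conjugate to an array system.

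Suppose that the $k$th rows $y,y'$ of two points over $x$ are incomparable. Then there are positions $l<n$ at which they differ in opposite directions and between which they agree. Say $y(l)>y'(l)$ and $y(n)<y'(n)$. Then
\[S_n(y)-S_n(y')\ge3^{l-n}-\sum_{j>n-l}3^{-j}>0.\]
But \eqref{eq:threshold} gives $S_n(y)\le-f_k(T^nx)\le S_n(y')$, a contradiction. Applying Lemma \ref{lem:order} to each row yields (E1). The bound on the number of blocks holds because a chain in $\set{0,1}^F$ has at most $\abs F+1$ elements.
\end{proof}

The number $\abs F+1$ cannot be lowered. In any extension of $[0,1]^{\Z}$, consider a clopen set separating the preimages of $\set{x(0)=0}$ and $\set{x(0)=1}$. The images of its cylinders over $F$ induce a closed cover of the cube $[0,1]^F\times\set{0}^{\Z\setminus F}$, no member of which meets two opposite faces. By Lebesgue's covering theorem, some point lies in at least $\abs F+1$ of them.

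We close by checking that full faithfulness cannot be added to Theorem \ref{thm:main}, even for free actions. We claim no novelty for this obstruction; compare \cite[Section 9]{Gu}.

\begin{fct}\label{fct:faithful}
Let $G$ be amenable, let $X_0$ be any system, and let $X=X_0\times[0,1]^G$. No zero-dimensional extension of $X$ is both faithful and ergodically isomorphic.
\end{fct}
\begin{proof}
Suppose that $\pi:Y\to X$ is such an extension. By (E2) it is a $\nu$-isomorphism for all $\nu\in\CM_G(Y)$. Write the points of $X$ as $(x_0,t)$, and choose a continuous $\eta:Y\to\set{0,1}$ equal to $i$ over $\set{t(e)=i}$, for $i=0,1$. For each $\nu$, the infimum of $\int\abs{\eta-\varphi}\,d\nu$ over continuous real functions $\varphi$ on $X$ is zero. This integral is convex in $\varphi$, and it is affine and continuous in $\nu$. The minimax theorem therefore gives a single $\varphi$ for which it is less than $\frac12$ for all $\nu$.

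Fix $x_0\in X_0$ and a finite set $F\subset G$. For $t\in[0,1]^F$, extended by zero, put $x_t=(x_0,t)$. Consider the map of $[0,1]^F$ into itself which replaces each $t(g)$ by the point of $[0,1]$ nearest to $t(g)+\frac12-\varphi(gx_t)$. By Brouwer's theorem it has a fixed point $t$. There $\varphi(gx_t)>\frac12$ implies $t(g)=0$, and $\varphi(gx_t)<\frac12$ implies $t(g)=1$. So any $y\in\pi^{-1}(x_t)$ satisfies $\abs{\eta-\varphi}(gy)\ge\frac12$ for all $g\in F$. Averaging over $F$ and letting $F$ run through a F{\o}lner sequence, we obtain $\nu\in\CM_G(Y)$ with $\int\abs{\eta-\varphi}\,d\nu\ge\frac12$, a contradiction.
\end{proof}

\end{document}
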